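\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\dvol}{dV}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cf}{\widetilde{f}}
\newcommand{\cu}{\widetilde{u}}
\newcommand{\cD}{\widetilde{D}}
\newcommand{\cP}{\widetilde{P}}
\newcommand{\cQ}{\widetilde{Q}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cnabla}{\widetilde{\nabla}}
\newcommand{\cmE}{\widetilde{\mathcal{E}}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

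\title[Tridifferential operators via rank--nullity]{Conformally covariant tridifferential operators via the rank--nullity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the theorem of Case and Cieslak that, for arbitrary weights, the ambient Laplacian produces a $(k+1)$-dimensional family of conformally covariant tridifferential operators of order $2k$.
 One application of the rank--nullity theorem treats all weights at once.
 We also find the coefficients in closed form for generic weights, and read off their theorem on formal self-adjointness from this formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Graham, Jenne, Mason, and Sparling~\cite{GJMS} obtained conformally covariant powers of the Laplacian by restricting powers of the Laplacian on the Fefferman--Graham ambient space~\cite{FG} to the metric cone.
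A single commutator identity shows that these restrictions are well-defined.
Case, Lin, and Yuan~\cite{CLY} used the same identity to construct curved versions of the bidifferential operators of Ovsienko and Redou~\cite{OR}, and Case and Cieslak~\cite{CC} extended the method to operators with three inputs.
The purpose of this note is to simplify the proof of the main result of the last paper:

\begin{theorem}[{\cite[Theorem~1.1]{CC}}]
 \label{thm:main}
 Let $n \geq 3$ and $k \geq 0$ be integers, with $2k \leq n$ in case $n$ is even.
 For every choice of $w_1,w_2,w_3 \in \bR$, the functions $A \in \sF_k^5$ for which
 \begin{equation}
  \label{eqn:operator}
  \cD := \sum_{\alpha \in \sI_k^5} \binom{k}{\alpha} A_\alpha \cP_\alpha
 \end{equation}
 is tangential on $\cmE[w_1] \otimes \cmE[w_2] \otimes \cmE[w_3]$ form a vector space of dimension at least $k+1$, where
 \begin{equation*}
  \cP_\alpha(\cu_1 \otimes \cu_2 \otimes \cu_3) := \cDelta^{\alpha_1}\Bigl( \cDelta^{\alpha_2}\bigl( (\cDelta^{\alpha_3}\cu_1)(\cDelta^{\alpha_4}\cu_2) \bigr) \cdot \cDelta^{\alpha_5}\cu_3 \Bigr) .
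 \end{equation*}
\end{theorem}

The notation is that of~\cite{CC}.
Thus $\sI_k^\ell$ is the set of multi-indices $\alpha \in \mathbb{N}_0^\ell$ of length $\lvert\alpha\rvert = k$, the symbol $\binom{k}{\alpha}$ is the multinomial coefficient, and $\sF_k^\ell$ is the space of real functions on $\sI_k^\ell$, so that $\sF_{-1}^\ell = \{0\}$.
The ambient Laplacian $\cDelta$, the spaces $\cmE[w]$ of homogeneous functions, and tangentiality are reviewed in Section~\ref{sec:bg}.

The original proof has two parts.
In the first, the commutator identity reduces tangentiality to three recurrence relations for $A$.
These amount to $3\binom{k+3}{4}$ linear equations in $\binom{k+4}{4}$ unknowns, so the equations outnumber the unknowns once $k \geq 3$.
The second part overcomes this difficulty.
Case and Cieslak place the equations in a four-term chain complex, prove that it is a resolution for generic weights by constructing right inverses and explicit preimages, compute its Euler characteristic, and reach the remaining weights by semicontinuity.

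We keep the first part and replace the second by the following observation.
Cut $A$ into blocks according to the values of $p = \alpha_1+\alpha_5$ and $q = \alpha_3+\alpha_4$.
Two of the recurrence relations only say that each block lies in a certain nonzero vector space, and the third takes its values in these same spaces.
So there is one unknown for each $(p,q)$ with $p+q \leq k$, and one equation of the same size for each $(p,q)$ with $p+q \leq k-1$.
This leaves $k+1$ blocks to spare.
The count involves no division, and so it needs neither a genericity assumption nor a limiting argument.

The recurrence relations, and their formulation through weighted shift operators, are due to Case and Cieslak; we rederive them below.
Comparing the dimensions of two consecutive graded pieces is the classical way to find lowest weight vectors in tensor products of $\mathfrak{sl}_2$-modules, which are the source of the Rankin--Cohen brackets (see~\cite{KP} for a survey).
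Such a comparison also appears in~\cite[Proposition~3.1]{CC}, for linear operators governed by a single recurrence relation.
Our contribution is the block decomposition that makes it apply to the overdetermined system.

Case and Cieslak remark that their relations could also be solved directly, but they do not give the solution.
For generic weights the block decomposition leads to a product formula, Proposition~\ref{prop:formula}, which is analogous to the formula of Case, Lin, and Yuan~\cite[Theorem~1.1]{CLY} for two inputs.
It makes visible the symmetries of $A$ that are proved by a double induction in~\cite[Section~4]{CC}, and so it gives a short proof of the other theorem of that paper:

\begin{theorem}[{\cite[Theorem~1.2]{CC}}]
 \label{thm:fsa}
 Let $k \geq 1$ and $n > 2k$ be integers, and suppose that the operator~\eqref{eqn:operator} is tangential on $\cmE\bigl[-\frac{n-2k}{4}\bigr]^{\otimes 3}$.
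 Then the cyclic sum
 \begin{equation*}
  \cD'(\cu_1 \otimes \cu_2 \otimes \cu_3) := \cD(\cu_1 \otimes \cu_2 \otimes \cu_3) + \cD(\cu_2 \otimes \cu_3 \otimes \cu_1) + \cD(\cu_3 \otimes \cu_1 \otimes \cu_2)
 \end{equation*}
 is tangential on the same space and is formally self-adjoint in the ambient space.
\end{theorem}

The rest of this note is arranged as follows:

Section~\ref{sec:bg} states the facts about the ambient space that we quote.

Section~\ref{sec:tangential} proves Theorem~\ref{thm:main} and then derives the product formula.

Section~\ref{sec:fsa} proves Theorem~\ref{thm:fsa}.

\section{Tangential operators}
\label{sec:bg}

This section fixes conventions and records the published results on which we rely.
Our sign convention is $\Delta = -\nabla^a\nabla_a$.

Let $(M^n,\kc)$ be a conformal manifold and pick $g \in \kc$.
By~\cite[Theorems~2.3 and~2.9]{FG}, there is an \defn{ambient space} $(\cmG,\cg)$ for $(M,\kc)$ in which $\cmG$ is a neighborhood of the cone $\mG := \{ \rho = 0 \}$ in $\bR_+ \times M \times \bR \ni (t,x,\rho)$, invariant under the dilations $t \mapsto st$, and
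\begin{equation}
 \label{eqn:normal-form}
 \cg = 2\rho \, dt^2 + 2t \, dt \, d\rho + t^2 g_\rho , \qquad g_0 = g .
\end{equation}
Near $\mG$, the ambient metric is unique up to a dilation-equivariant diffeomorphism fixing $\mG$ and up to an \defn{ambiguity}.
The ambiguity is $O(\rho^\infty)$ for odd $n$, and it is $O(\rho^{n/2})$, with trace-free leading term, for even $n$.

Write $\iota \colon \mG \to \cmG$ for the inclusion and $\cmE[\lambda]$ for the smooth functions on $\cmG$ that are homogeneous of degree $\lambda$ in $t$.
The Laplacian $\cDelta$ of $\cg$ maps $\cmE[\lambda]$ to $\cmE[\lambda-2]$.
Set $\cQ := \cg(t\partial_t,t\partial_t) = 2\rho t^2$.
A function in $\cmE[\lambda]$ vanishes on $\mG$ precisely when it equals $\cQ\cf$ for some $\cf \in \cmE[\lambda-2]$.
For such $\cf$, the commutator identity~\cite[Equation~(1.8)]{GJMS} reads
\begin{equation}
 \label{eqn:commutator}
 \cDelta^j(\cQ\cf) = \cQ\cDelta^j\cf - 4j\left( \frac{n}{2} + \lambda - j \right)\cDelta^{j-1}\cf .
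\end{equation}

The operator $\cD$ is \defn{tangential} on $\cmE[w_1] \otimes \cmE[w_2] \otimes \cmE[w_3]$ if, for every conformal $n$-manifold, $\iota^\ast\cD(\cu_1 \otimes \cu_2 \otimes \cu_3)$ is determined by the restrictions $\iota^\ast\cu_j$ and does not depend on the ambiguity of $\cg$.
It then induces a conformally covariant operator on $M$.
As in~\cite{CC}, the second requirement is supplied by a general result of Case and Yan:

\begin{lemma}[{\cite[Corollary~2.3]{CY}}]
 \label{lem:ambiguity}
 Suppose that $n$ is odd or $2k \leq n$.
 If $\cu_1,\cu_2,\cu_3$ are homogeneous and $N_1+N_2+N_3 = 2k$, then the restriction to $\mG$ of any complete contraction of $\cnabla^{N_1}\cu_1 \otimes \cnabla^{N_2}\cu_2 \otimes \cnabla^{N_3}\cu_3$ does not depend on the ambiguity of $\cg$.
\end{lemma}

By the Leibniz rule, the operator~\eqref{eqn:operator} is a linear combination of such contractions.
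Hence, for $n$ and $k$ as in Theorem~\ref{thm:main}, it is tangential if and only if $\iota^\ast\cD(\cu_1 \otimes \cu_2 \otimes \cu_3) = 0$ whenever some $\cu_j$ is divisible by $\cQ$.

\section{Existence of tangential tridifferential operators}
\label{sec:tangential}

This section contains the proof of Theorem~\ref{thm:main}.
We first derive the recurrence relations of Case and Cieslak and then count their solutions.
Throughout, $n$, $k$, and $w_1,w_2,w_3$ are as in that theorem.

Given a multi-index $\alpha$, abbreviate $p := \alpha_1+\alpha_5$ and $q := \alpha_3+\alpha_4$, and let $\vec{e}_1,\dotsc,\vec{e}_5$ be the standard unit multi-indices.
Define constants
\begin{gather*}
 c_3 := \frac{n}{2} + w_1 , \qquad c_4 := \frac{n}{2} + w_2 , \qquad c_5 := \frac{n}{2} + w_3 , \\
 c_1 := 2k - \frac{n}{2} - w_1 - w_2 - w_3 , \qquad \gamma := \frac{n}{2} + w_1 + w_2 - k ,
\end{gather*}
and linear maps $L_1,\dotsc,L_5 \colon \sF_k^5 \to \sF_{k-1}^5$ by
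\begin{align}
 \label{eqn:shift} (L_iA)_\alpha & := (c_i - \alpha_i - 1)A_{\alpha+\vec{e}_i} , \qquad i \neq 2 , \\
 \notag (L_2A)_\alpha & := (\gamma + p - q)A_{\alpha+\vec{e}_2} .
\end{align}

\begin{lemma}
 \label{lem:recurrence}
 The operator~\eqref{eqn:operator} is tangential provided that
 \begin{equation}
  \label{eqn:recurrence}
  L_1A = L_5A , \qquad L_3A = L_4A , \qquad L_1A = L_2A + L_3A .
 \end{equation}
\end{lemma}

\begin{proof}
 Let $\alpha \in \sI_k^5$ and $\cf \in \cmE[w_1-2]$.
 Use Equation~\eqref{eqn:commutator} to move $\cQ$ to the front of $\cP_\alpha(\cQ\cf \otimes \cu_2 \otimes \cu_3)$.
 It passes through $\cDelta^{\alpha_3}$, $\cDelta^{\alpha_2}$, and $\cDelta^{\alpha_1}$, where $\lambda$ equals $w_1$, $w_1+w_2-2q$, and $w_1+w_2+w_3-2k+2\alpha_1$, respectively.
 Since $\alpha_2 = k-p-q$, the corresponding values of $\frac{n}{2}+\lambda-j$ are $c_3-\alpha_3$, $\gamma+p-q$, and $\alpha_1-c_1$.
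 Therefore, along $\mG$,
 \begin{multline*}
  \cP_\alpha(\cQ\cf \otimes \cu_2 \otimes \cu_3) = -4\Bigl[ \alpha_3(c_3-\alpha_3)\cP_{\alpha-\vec{e}_3} + \alpha_2(\gamma+p-q)\cP_{\alpha-\vec{e}_2} \\
  - \alpha_1(c_1-\alpha_1)\cP_{\alpha-\vec{e}_1} \Bigr](\cf \otimes \cu_2 \otimes \cu_3) .
 \end{multline*}
 Multiply by $\binom{k}{\alpha}A_\alpha$, sum, and use $\alpha_i\binom{k}{\alpha} = k\binom{k-1}{\alpha-\vec{e}_i}$ to obtain
 \begin{equation}
  \label{eqn:obstruction}
  \iota^\ast\cD(\cQ\cf \otimes \cu_2 \otimes \cu_3) = -4k\sum_{\alpha \in \sI_{k-1}^5} \binom{k-1}{\alpha} B_\alpha \, \iota^\ast\cP_\alpha(\cf \otimes \cu_2 \otimes \cu_3)
 \end{equation}
 with $B = (L_3+L_2-L_1)A$.
 If $\cQ$ divides the second input instead, then it passes through $\cDelta^{\alpha_4}$, $\cDelta^{\alpha_2}$, and $\cDelta^{\alpha_1}$, and the same formula holds with $B = (L_4+L_2-L_1)A$.
 If $\cQ$ divides the third input, then it passes through $\cDelta^{\alpha_5}$ and $\cDelta^{\alpha_1}$, and $B = (L_5-L_1)A$.
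 The vanishing of these three functions $B$ is equivalent to~\eqref{eqn:recurrence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 For $p+q \leq k$, let $A^{p,q} \in \sF_p^2 \otimes \sF_q^2$ be the matrix of those $A_\alpha$ with row index $(\alpha_1,\alpha_5) \in \sI_p^2$ and column index $(\alpha_3,\alpha_4) \in \sI_q^2$.
 The remaining index is $\alpha_2 = k-p-q$, so choosing $A$ is the same as choosing these blocks.

 Formula~\eqref{eqn:shift} defines maps $L_1,L_5 \colon \sF_p^2 \to \sF_{p-1}^2$ on functions of $(\alpha_1,\alpha_5)$ and maps $L_3,L_4 \colon \sF_q^2 \to \sF_{q-1}^2$ on functions of $(\alpha_3,\alpha_4)$.
 Set
 \begin{equation*}
  U_p := \ker(L_1 - L_5) \subseteq \sF_p^2 , \qquad V_q := \ker(L_3 - L_4) \subseteq \sF_q^2 .
 \end{equation*}
 These spaces are nonzero, because $\dim\sF_p^2 = p+1 > \dim\sF_{p-1}^2$.
 The maps $L_1$ and $L_5$ act on different variables and hence commute, as do $L_3$ and $L_4$.
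 Thus
 \begin{equation}
  \label{eqn:preserve}
  L_1(U_{p+1}) \subseteq U_p , \qquad L_3(V_{q+1}) \subseteq V_q .
 \end{equation}

 The first two relations in~\eqref{eqn:recurrence} say that the columns of each block $A^{p,q}$ lie in $U_p$ and its rows lie in $V_q$; that is, $A^{p,q} \in U_p \otimes V_q$.
 The third says that
 \begin{equation*}
  L_1A^{p+1,q} - L_3A^{p,q+1} - (\gamma+p-q)A^{p,q} = 0 \qquad \text{for } p+q \leq k-1 .
 \end{equation*}
 Given the first two relations, the left-hand side lies in $U_p \otimes V_q$ by~\eqref{eqn:preserve}.
 The solutions of~\eqref{eqn:recurrence} therefore form the kernel of a linear map
 \begin{equation*}
  \bigoplus_{p+q \leq k} U_p \otimes V_q \longrightarrow \bigoplus_{p+q \leq k-1} U_p \otimes V_q .
 \end{equation*}
 By the rank--nullity theorem, this kernel has dimension at least
 \begin{equation}
  \label{eqn:bound}
  \sum_{p+q=k} \dim U_p \cdot \dim V_q \geq k+1 .
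 \end{equation}
 Lemma~\ref{lem:recurrence} finishes the proof.
\end{proof}

We close this section with two complements, which are used for Theorem~\ref{thm:fsa}.
The first shows that the relations~\eqref{eqn:recurrence} are necessary, and that counting coefficients is the same as counting operators on $M$.

\begin{proposition}
 \label{prop:converse}
 Suppose that the operator~\eqref{eqn:operator} is tangential.
 Then $A$ satisfies~\eqref{eqn:recurrence}.
 Moreover, the induced operator on Euclidean space vanishes only if $A=0$.
\end{proposition}

\begin{proof}
 Euclidean space has the ambient metric~\eqref{eqn:normal-form} with $g_\rho = dx^2$, for which $\cDelta\bigl(t^\lambda\phi(x)\bigr) = t^{\lambda-2}\Delta\phi$.
 Take $\cu_j = t^{\lambda_j}e^{\xi_j \cdot x}$ with $\lambda_j \in \bR$ and $\xi_j \in \bR^n$.
 The value of $\cP_\alpha(\cu_1 \otimes \cu_2 \otimes \cu_3)$ at $(t,x,\rho) = (1,0,0)$ is
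 \begin{equation*}
  (-1)^{\lvert\alpha\rvert} \lvert\xi_1+\xi_2+\xi_3\rvert^{2\alpha_1} \lvert\xi_1+\xi_2\rvert^{2\alpha_2} \lvert\xi_1\rvert^{2\alpha_3} \lvert\xi_2\rvert^{2\alpha_4} \lvert\xi_3\rvert^{2\alpha_5} .
 \end{equation*}
 These five lengths are the sides of two arbitrary triangles with a common side, so their values cover an open subset of $\bR^5$.
 Hence the maps $\iota^\ast\cP_\alpha$ are linearly independent on $\cmE[\lambda_1] \otimes \cmE[\lambda_2] \otimes \cmE[\lambda_3]$, whatever the weights $\lambda_j$.
 This proves the second claim.
 It also shows that tangentiality forces $B=0$ in Equation~\eqref{eqn:obstruction} and its two analogues, which is the first claim.
\end{proof}

The second complement lists all solutions for generic weights.
It is stated in terms of the rising factorial $(z)_j := z(z+1)\dotsm(z+j-1)$.

\begin{proposition}
 \label{prop:formula}
 Suppose that none of $c_1,c_3,c_4,c_5$ belongs to $\{1,\dotsc,k\}$.
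 Then
 \begin{equation}
  \label{eqn:formula}
  A_\alpha = \frac{\Lambda\bigl[ (z+\gamma)_{\alpha_1+\alpha_5} \, (z)_{\alpha_3+\alpha_4} \bigr]}{\prod_{i \neq 2} (c_i-\alpha_i)_{\alpha_i}}
 \end{equation}
 defines an isomorphism $\Lambda \mapsto A$ from the linear functionals on polynomials in $z$ of degree at most $k$ onto the solutions of~\eqref{eqn:recurrence}.
 In particular, the dimension in Theorem~\ref{thm:main} is exactly $k+1$ for these weights.
\end{proposition}

\begin{proof}
 Set $C_\alpha := A_\alpha\prod_{i \neq 2}(c_i-\alpha_i)_{\alpha_i}$; the product is nonzero by hypothesis.
 This rescaling turns each $L_i$, $i \neq 2$, into the unweighted shift $C_\alpha \mapsto C_{\alpha+\vec{e}_i}$.
 The first two relations in~\eqref{eqn:recurrence} thus say that $C_\alpha$ is a function $C(p,q)$ of $p$ and $q$ alone, and the third becomes
 \begin{equation*}
  C(p+1,q) = C(p,q+1) + (\gamma+p-q)C(p,q) \qquad \text{for } p+q \leq k-1 .
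 \end{equation*}
 A solution is determined by the values $C(0,0),\dotsc,C(0,k)$.
 The polynomials $(z+\gamma)_p(z)_q$ satisfy this recurrence, because $z+\gamma+p = (z+q) + (\gamma+p-q)$, and hence so do their images under any $\Lambda$.
 Finally, $(z)_0,\dotsc,(z)_k$ is a basis of the polynomials of degree at most $k$, so there is exactly one $\Lambda$ with $\Lambda[(z)_q] = C(0,q)$ for all $q \leq k$.
 The last statement follows from Proposition~\ref{prop:converse}.
\end{proof}

\begin{remark}
 Case and Cieslak expected the dimension to vary with the weights, and the bound~\eqref{eqn:bound} confirms this.
 If $k \geq 1$ and $w_1=w_2=1-\frac{n}{2}$, then $c_3=c_4=1$ and $V_1 = \sF_1^2$, so there are at least $k+2$ independent operators.
\end{remark}

\section{Formal self-adjointness}
\label{sec:fsa}

We now deduce Theorem~\ref{thm:fsa} from the product formula.
As in~\cite{CC}, the operator $\cD'$ is \defn{formally self-adjoint} in the ambient space if $\int_{\cmG} \cu_0\,\cD'(\cu_1 \otimes \cu_2 \otimes \cu_3)\dvol$ is a symmetric function of $\cu_0,\dotsc,\cu_3 \in C_0^\infty(\cmG)$.
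We make no claim about the self-adjointness of the induced operator on $M$.

\begin{proof}[Proof of Theorem~\ref{thm:fsa}]
 The three weights are equal, so each summand of $\cD'$ is tangential.

 For these weights, $\gamma = 0$ and $c_1=c_3=c_4=c_5=\frac{n+2k}{4} > k$.
 By Propositions~\ref{prop:converse} and~\ref{prop:formula}, the function $A$ has the form~\eqref{eqn:formula}.
 Consequently, $\binom{k}{\alpha}A_\alpha$ is unchanged by each of the exchanges
 \begin{equation*}
  \alpha_1 \leftrightarrow \alpha_5 , \qquad \alpha_3 \leftrightarrow \alpha_4 , \qquad (\alpha_1,\alpha_5) \leftrightarrow (\alpha_3,\alpha_4) .
 \end{equation*}
 Integration by parts gives
 \begin{multline*}
  \int_{\cmG} \cu_0\,\cD(\cu_1 \otimes \cu_2 \otimes \cu_3)\dvol \\
  = \sum_{\alpha \in \sI_k^5} \binom{k}{\alpha}A_\alpha \int_{\cmG} (\cDelta^{\alpha_1}\cu_0)(\cDelta^{\alpha_5}\cu_3)\,\cDelta^{\alpha_2}\bigl( (\cDelta^{\alpha_3}\cu_1)(\cDelta^{\alpha_4}\cu_2) \bigr)\dvol .
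 \end{multline*}
 The three exchanges and the formal self-adjointness of $\cDelta^{\alpha_2}$ show that this expression depends only on the unordered partition $03 \,|\, 12$ of the four functions into pairs.
 The summands of $\cD'$ give the partitions $03 \,|\, 12$, $01 \,|\, 23$, and $02 \,|\, 13$.
 These are all the partitions into pairs, so the sum is symmetric.
\end{proof}

\end{document}
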